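\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ob}{{\overline{\beta}}}
\newcommand{\dbx}{D^{\rm b}(X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Vertical asymptotics on 3-folds from a single heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
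Let $X$ be a smooth projective threefold of Picard rank one satisfying the generalized Bogomolov--Gieseker inequality. We give a short proof of the theorems of Jardim, Maciocia and Martinez describing the objects of non-zero rank that are Bridgeland (semi)stable at large volume along a vertical line. The proof transfers the question to one heart that does not depend on the volume, and needs no analysis of walls. It gives a single threshold valid for all sub-objects, and it extends the sufficient condition for stability from $s\ge1/3$ to every $s>0$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about the stability conditions of \cite{Bri07} is what they become when the volume is large. On surfaces one recovers twisted Gieseker stability \cite{Bri08}. On threefolds the limiting notions of Bayer \cite{Bay09} and Toda \cite{Tod09} also admit two-term complexes, and Toda showed that the limit stability of such a complex of rank $-1$ is decided by its 1-dimensional sub-objects and quotients.

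Actual stability conditions on a threefold $X$ come from the double tilt $\cA^{\alpha,\beta}$ of Bayer, Macr\`i and Toda \cite{BMT14}. When their generalized Bogomolov--Gieseker inequality holds, this heart carries the Bridgeland slopes
\[
\lambda_{\alpha,\beta,s}=\frac{\ch_3^\beta-(s+\frac16)\alpha^2\ch_1^\beta}{\ch_2^\beta-\frac{\alpha^2}{2}\ch_0},\qquad s>0.
\]
We fix $s>0$ and $\beta=\ob\in\R$, let $\alpha$ grow, and write $\lambda_\alpha:=\lambda_{\alpha,\ob,s}$.

\begin{definition}\label{def}
Let $\cA^\infty$ consist of the objects lying in $\cA^{\alpha,\ob}$ for all $\alpha\gg0$. An \emph{eventual sub-object} of $A\in\cA^\infty$ is a morphism $F\to A$ that is a monomorphism in $\cA^{\alpha,\ob}$ for all $\alpha\gg0$; equivalently, $F$ and the cone lie in $\cA^\infty$. A non-zero object $A\in\cA^\infty$ is
\begin{itemize}
\item[(i)] \emph{asymptotically (semi)stable} if each proper non-zero eventual sub-object $F$ has $\lambda_\alpha(F)<(\le)\ \lambda_\alpha(A)$ for all $\alpha$ beyond a bound that may depend on $F$;
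\item[(ii)] \emph{uniformly asymptotically (semi)stable} if it is $\lambda_\alpha$-(semi)stable in $\cA^{\alpha,\ob}$ for all $\alpha\gg0$.
\end{itemize}
\end{definition}

The first notion is the one used in \cite{JMM23}. The second, from \cite{JM22}, clearly implies the first, and also controls sub-objects that change with $\alpha$.

The main theorems of Jardim, Maciocia and Martinez \cite[Theorems 3.1 and 3.2]{JMM23} give sufficient conditions for asymptotic stability when $s\ge1/3$, and necessary conditions for asymptotic semistability. Their proof of sufficiency treats $\ob<\mu(A)$ and $\ob\ge\mu(A)$ separately. It places $A$ in the heart by studying tilt stability at large volume, and then follows the cohomology sheaves of sub-objects and quotients. The restriction on $s$ comes from a finiteness statement for walls, which rests on the wall geometry of \cite{JM22}. In later work with Lo \cite{JLMM25}, they compare vertical stability with the large volume limit of \cite[Section 6]{BMT14} and with PT stability, and prove a finiteness theorem for walls, again for $s\ge1/3$. Along other rays, whose limit is Gieseker stability, Xu \cite{Xu26} controls varying sub-objects by phase and mass estimates.

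In this article we prove both theorems for every $s>0$, the first with conclusion (ii) and the second under hypothesis (i). The idea is to stop the heart from moving. The $\lambda_\alpha$-stability of $A$ is a sign condition on a linear form $f_\alpha$, and we show that for large $\alpha$ this condition can be tested in the fixed heart $\cA^{1,\mu}$, where $\mu=\mu(A)$. There, every sub-object of $A$ has $\ch_1^\mu\ge0$, while
\[
f_\alpha=(\text{a convergent form})-\left(s+\tfrac16\right)\alpha^2\ch_1^\mu .
\]
So only sub-objects with $\ch_1^\mu=0$ can destabilize, and these are easy to describe. All the inequalities in the two theorems record the sign of the limit of the convergent form.

The principle that lets us change the heart, Lemma \ref{slide}(2), belongs to Li's theory of reduced stability conditions \cite{Li25}, as does its description by the roots of a cubic. We include its short proof. Letting the coefficient of $\ch_1^\beta$ grow on a fixed heart goes back to \cite[Lemma 8.9]{BMS16}, and is combined with the positivity of $\ch_1^\beta$ in \cite[Section 5]{JMM23} for the classes $\ch^\beta=(-R,0,D,0)$. Our contribution is to reduce every class of non-zero rank, on every vertical line, to that situation. Besides basic facts on sheaves \cite{HL10} and on stability conditions \cite{Bri07}, the only result we quote is the existence of the continuous family of stability conditions, Theorem \ref{family}.

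Section \ref{sec:bg} fixes notation and proves the lemma on changing the heart. Section \ref{sec:vert} states and proves the two theorems, and ends by showing that (i) and (ii) are equivalent in non-zero rank.

\section{Background}\label{sec:bg}

\subsection{Notation}
Throughout, $X$ is a smooth complex projective threefold of Picard rank one with ample generator $H$. We assume that $X$ satisfies the generalized Bogomolov--Gieseker inequality \cite[Conjecture 4.1]{BMS16}, as Fano \cite{Li19b} and abelian threefolds \cite{MP16,BMS16} do, or that $X$ is a quintic.
\begin{itemize}
\item We write $e^{-\beta H}\ch(A)=\sum_i\ch_i^\beta(A)H^i$, and omit $\beta$ when it is $0$. The vectors $\ch(A)$ lie in a lattice in $\mathbb{Q}^4$. The \emph{rank} is $\ch_0$.
\item $\rho_{\alpha,\beta}:=\ch_2^\beta-\frac{\alpha^2}{2}\ch_0$ and $\delta^\beta_{ij}(F,A):=\ch_i^\beta(F)\ch_j^\beta(A)-\ch_j^\beta(F)\ch_i^\beta(A)$.
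\item $\mu(A):=\ch_1(A)/\ch_0(A)$. Sheaves called $\mu$-(semi)stable are torsion free.
\item For a non-zero sheaf $U$ of dimension at most 1, $\hat\mu(U):=\ch_3(U)/\ch_2(U)$.
\item Any slope whose denominator vanishes is $+\infty$.
\item $\cH^i$ and $\cH^i_\beta$ denote cohomology with respect to $\coh(X)$ and to the heart $\coh^\beta(X)$ below.
\end{itemize}

\subsection{The double tilt}
Let $\cT_\beta$ consist of the sheaves whose non-zero quotients all have slope $>\beta$, and $\cF_\beta$ of those whose non-zero subsheaves all have slope $\le\beta$. On the tilt $\coh^\beta(X)=\langle\cF_\beta[1],\cT_\beta\rangle$ we have $\ch_1^\beta\ge0$. The slope $\nu_{\alpha,\beta}=\rho_{\alpha,\beta}/(\alpha\ch_1^\beta)$ defines in the same way a torsion pair on $\coh^\beta(X)$: the class $\cT_{\alpha,\beta}$ is given by $\nu_{\alpha,\beta}>0$ on non-zero quotients, and $\cF_{\alpha,\beta}$ by $\nu_{\alpha,\beta}\le0$ on non-zero sub-objects. Set $\cA^{\alpha,\beta}=\langle\cF_{\alpha,\beta}[1],\cT_{\alpha,\beta}\rangle$.

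\begin{theorem}[{\cite[Theorem 8.2 and its proof]{BMS16}; for the quintic, \cite[Section 1]{Li19a}}]\label{family}
For real $\alpha,\beta,a,b$ with $\alpha\ge1$ and $a>\alpha^2/6+|b|\alpha/2$, the function
\[
Z^{a,b}_{\alpha,\beta}=-\ch_3^\beta+b\ch_2^\beta+a\ch_1^\beta+i\rho_{\alpha,\beta}
\]
is the central charge of a stability condition with heart $\cA^{\alpha,\beta}$. This stability condition depends continuously on $(\alpha,\beta,a,b)$.
\end{theorem}

We impose $\alpha\ge1$ only to include the quintic. The slope $\lambda_{\alpha,\beta,s}$ corresponds to $a=(s+\frac16)\alpha^2$ and $b=0$.

\subsection{Changing the heart}
Call a real linear form $f$ in $\ch_0,\dots,\ch_3$ \emph{monic} if the coefficient of $\ch_3$ is $1$, and put $p_f(x):=f(1,x,x^2/2,x^3/6)$. A pair $(\alpha,\beta)$ with $\alpha\ge1$ is \emph{admissible} for $f$ if
\[
p_f(\beta-\alpha)>0>p_f(\beta+\alpha).
\]
A non-zero object $A$ is \emph{$f$-(semi)stable in $\cA^{\alpha,\beta}$} if it lies in this heart, $f(A)=0$, and $f(F)<(\le)\ 0$ for each proper non-zero sub-object $F$.

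\begin{lemma}\label{slide}
Let $f$ be monic and let $(\alpha,\beta)$ be admissible for $f$.
\begin{enumerate}
\item For each $A\in\cA^{\alpha,\beta}$, the form $f$ is bounded above on the sub-objects of $A$.
\item The class of $f$-(semi)stable objects in $\cA^{\alpha,\beta}$ is the same for all admissible pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\ch_3^\beta-b\ch_2^\beta-a\ch_1^\beta-\ell\rho_{\alpha,\beta}$, with $a,b,\ell$ continuous in $(\alpha,\beta)$. Then
\[
p_f(\beta\pm\alpha)=\mp\alpha\left(a-\alpha^2/6\pm b\alpha/2\right),
\]
so admissibility is exactly the hypothesis of Theorem \ref{family}. The shear $x+iy\mapsto x+\ell y+iy$ takes $Z^{a,b}_{\alpha,\beta}$ to $-f+i\rho_{\alpha,\beta}$ and does not change the heart. Thus $(-f+i\rho_{\alpha,\beta},\cA^{\alpha,\beta})$ is a continuous family of stability conditions indexed by the admissible pairs. A non-zero object of the heart has phase $\phi$ with $\phi-\frac12$ of the same sign as $f$. In particular, $f$-(semi)stable means (semi)stable of phase $\frac12$.

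(1) The Harder--Narasimhan filtration of $A$ cuts a sub-object $F$ into sub-objects $F_j$ of the semistable factors $A_j$. If $A_j$ has phase at most $\frac12$, then $f(F_j)\le0$. Otherwise $f(A_j/F_j)\ge0$. Hence $f(F)\le\sum_j\max\{0,f(A_j)\}$.

(2) The cubic $p_f$ has three real roots $x_1<x_2<x_3$, and the admissible pairs form the convex set
\[
\alpha\ge1,\qquad x_1<\beta-\alpha<x_2<\beta+\alpha<x_3 .
\]
It therefore suffices to compare two members $\sigma,\sigma'$ of the family whose slicings are at distance less than $\frac14$. Let $A$ be $\sigma$-semistable of phase $\frac12$. Its Harder--Narasimhan factors for $\sigma'$ have $\sigma'$-phases in $(\frac14,\frac34)$, so they all lie in the heart of $\sigma$. The first one is then a sub-object of $A$ in that heart, so it has $f\le0$ and $\sigma'$-phase at most $\frac12$. Any further factor would have $f<0$, contradicting $f(A)=0$. Thus $A$ is $\sigma'$-semistable of phase $\frac12$. By symmetry, $\sigma$ and $\sigma'$ have the same category of semistable objects of phase $\frac12$. The stable objects are the simple objects of this category.
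\end{proof}

\section{Stability at large volume along vertical lines}\label{sec:vert}

Recall that $s>0$ and $\ob\in\R$ are arbitrary. For $A\in\dbx$ with $\ch_0(A)\ne0$, we put
\[
E:=\cH^{-1}(A),\qquad T:=\cH^0(A),\qquad \mu:=\mu(A),\qquad \theta:=\frac{6s+1}{3}(\mu-\ob)+\ob .
\]
The first result is \cite[Theorem 3.1]{JMM23}, with the uniform conclusion and with no restriction on $s$.

\begin{theorem}\label{suff}
Let $A\in\dbx$ have non-zero rank, and suppose that:
\begin{enumerate}
\item $A$ has cohomology sheaves only in degrees $-1$ and $0$;
\item $\dim T\le1$, and $\hat\mu(P)>\theta$ for each quotient sheaf $P$ of $T$ with $\ch_2(P)\neq0$;
\item $E$ is $\mu$-stable;
\item $E^{**}/E$ is zero or pure of dimension 1, and $\hat\mu(R)<\theta$ for each of its non-zero subsheaves $R$;
\item $\hat\mu(U)<\theta$ for each eventual sub-object $U\to A$ such that $U$ is a sheaf of dimension at most 1 and the induced map $U\to T$ is non-zero.
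\end{enumerate}
Then $A$ is uniformly asymptotically stable.
\end{theorem}

The second is \cite[Theorem 3.2]{JMM23}. The Bogomolov inequality for $\ch(A)$, assumed there, is not needed.

\begin{theorem}\label{nec}
Let $A\in\dbx$ be asymptotically semistable of non-zero rank. Then:
\begin{enumerate}
\item $A$ has cohomology sheaves only in degrees $-1$ and $0$;
\item $\dim T\le1$, and $\hat\mu(P)\ge\theta$ for each quotient sheaf $P$ of $T$ with $\ch_2(P)\neq0$;
\item $E$ is $\mu$-semistable, and each eventual sub-object $F$ of $A$ with $\mu(F)=\mu$ has
\[
\left(s+\tfrac16\right)(\mu-\ob)\,\delta^{\ob}_{20}(F,A)-\tfrac12\,\delta^{\ob}_{30}(F,A)\le0;
\]
\item $E^{**}/E$ is zero or pure of dimension 1, and $\hat\mu(R)\le\theta$ for each of its non-zero subsheaves $R$;
\item $\hat\mu(U)\le\theta$ for each $U$ as in Theorem \ref{suff}(5).
\end{enumerate}
\end{theorem}

\begin{example}
For a line $C\subset\mathbb{P}^3$ and $A=I_C[1]$, we have $T=0$, $E^{**}/E=\mathcal{O}_C$ and $\hat\mu(\mathcal{O}_C)=-1$. So for any $s>0$, the object $A$ is $\lambda_\alpha$-stable for all large $\alpha$ if $(6s-2)\ob<3$, and is not asymptotically semistable if $(6s-2)\ob>3$.
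\end{example}

Both proofs rest on one computation. Put $k:=s+\frac16$ and $\rho_\alpha:=\rho_{\alpha,\ob}$, and fix $\alpha_0\ge1$ such that $\rho_\alpha(A)\ne0$ for $\alpha\ge\alpha_0$. For these $\alpha$ consider the monic form
\[
f_\alpha:=\ch_3^{\ob}-k\alpha^2\ch_1^{\ob}-\lambda_\alpha(A)\rho_\alpha .
\]
It vanishes on $A$, and on a non-zero $F\in\cA^{\alpha,\ob}$ it has the sign of $\lambda_\alpha(F)-\lambda_\alpha(A)$. The pair $(\alpha,\ob)$ is admissible for it, because $p_{f_\alpha}(\ob\pm\alpha)=\mp s\alpha^3$.

Let $m:=2k(\mu-\ob)=\theta-\ob$ and $L:=\ch_3^{\ob}-m\ch_2^{\ob}$. Since $\ch_1^{\ob}=\ch_1^\mu+(\mu-\ob)\ch_0$, the numerator of $\lambda_\alpha$ equals $L+m\rho_\alpha-k\alpha^2\ch_1^\mu$. As $\ch_1^\mu(A)=0$, we get $\lambda_\alpha(A)=m+L(A)/\rho_\alpha(A)$, and therefore
\begin{equation}\label{main}
f_\alpha=h_\alpha-k\alpha^2\ch_1^\mu,\qquad
h_\alpha:=L-\frac{L(A)}{\rho_\alpha(A)}\rho_\alpha\ \xrightarrow[\alpha\to\infty]{}\ h:=L-\frac{L(A)}{\ch_0(A)}\ch_0 .
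\end{equation}
Note that $h(A)=0$. For a non-zero sheaf $U$ of dimension at most 1, and for any object $F$,
\begin{gather}
h(U)=\ch_3(U)-\theta\ch_2(U)\ \text{ has the sign of }\ \hat\mu(U)-\theta,\label{hU}\\
-\tfrac12\ch_0(A)\,h(F)=k(\mu-\ob)\,\delta^{\ob}_{20}(F,A)-\tfrac12\,\delta^{\ob}_{30}(F,A).\label{hF}
\end{gather}

Formula \eqref{main} singles out the objects with $\ch_1^\mu=0$. For $\beta\in\R$, let
\[
\cC_\beta:=\{F\in\coh^\beta(X)\mid\ch_1^\beta(F)=0\}.
\]
This is a Serre subcategory of $\coh^\beta(X)$ on which $\nu_{\alpha,\beta}=+\infty$, so $\cC_\beta\subset\cT_{\alpha,\beta}\subset\cA^{\alpha,\beta}$ for all $\alpha$. Its objects are the complexes in degrees $-1,0$ with $\cH^{-1}$ zero or $\mu$-semistable of slope $\beta$, and with $\dim\cH^0\le1$. They have non-positive rank, so those of rank zero form a Serre subcategory, namely the sheaves of dimension at most 1. In particular such sheaves lie in every $\cA^{\alpha,\beta}$.

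\begin{lemma}\label{C}
Suppose that $A\in\cC_\mu$.
\begin{enumerate}
\item A sub-object $F$ of $A$ in $\cA^{1,\mu}$ with $\ch_1^\mu(F)\le0$ is a sub-object in $\cC_\mu$.
\item In $\cC_\mu$, the rank zero quotients of $A$ are the quotient sheaves of $T$, and the rank zero sub-objects of $A$ that map to zero in $T$ are the subsheaves of $E^{**}/E$.
\item If $E$ is $\mu$-stable and $F$ is a sub-object of $A$ in $\cC_\mu$, then $F$ or $A/F$ has rank zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G=A/F$. The long exact sequence of $\cH^*_\mu$ shows that $F\in\coh^\mu(X)$, and that the kernel of $F\to A$ in this category is $\cH^{-1}_\mu(G)$. Hence $F\in\cC_\mu$, and the kernel lies in $\cC_\mu\cap\cF_{1,\mu}=0$.

(2) The sequences
\[
0\to E[1]\to A\to T\to0,\qquad 0\to E^{**}/E\to E[1]\to E^{**}[1]\to0
\]
are exact in $\cC_\mu$. If $U$ is a sheaf of dimension at most 1, then $\Hom(E[1],U)=0$ for degree reasons. Also $\Ext^1(U,E^{**})=0$, since $E^{**}$ is reflexive and $U$ has codimension at least 2. Both claims follow.

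(3) The subsheaf $\cH^{-1}(F)\subset E$ is zero or has slope $\mu$, so it is zero or has full rank.
\end{proof}

\subsection{Proof of Theorem \ref{suff}}

The main step is that stability need only be checked in $\cC_\mu$, one sub-object at a time.

\begin{proposition}\label{key}
Let $A\in\cC_\mu$ have non-zero rank. Suppose that each proper non-zero sub-object $F$ of $A$ in $\cC_\mu$ has $f_\alpha(F)<(\le)\ 0$ for all $\alpha$ beyond a bound that may depend on $F$. Then $A$ lies in $\cA^\infty$ and is uniformly asymptotically (semi)stable.
\end{proposition}

\begin{proof}
By \eqref{main}, the monic forms $h_\alpha$ with $\alpha\ge\alpha_0$ form a bounded set. They therefore lie in the convex hull of finitely many monic forms $g_j$. Subtracting $a\ch_1^\mu$ from a form $g$ changes $p_g(\mu\pm1)$ by $\mp a$. So we can fix $a$ such that $(1,\mu)$ is admissible for every $g_j-a\ch_1^\mu$. It is then admissible for $f_\alpha$ as soon as $k\alpha^2\ge a$.

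By Lemma \ref{slide}(1), the forms $g_j-a\ch_1^\mu$ have a common upper bound $M\ge0$ on the sub-objects $F$ of $A$ in $\cA^{1,\mu}$. Taking convex combinations gives
\begin{equation}\label{bound}
f_\alpha(F)\le M-(k\alpha^2-a)\ch_1^\mu(F)
\end{equation}
for all such $F$ and all $\alpha\ge\alpha_0$. Since $\mu$ is rational, $\ch_1^\mu$ has a least positive value $\varepsilon$ on $\dbx$. Choose $\alpha_1\ge\alpha_0$ with $(k\alpha_1^2-a)\varepsilon>M$.

Let $\mathcal S$ be the set of proper non-zero sub-objects $F$ of $A$ in $\cA^{1,\mu}$ such that $f_\alpha(F)\ge0$ for some $\alpha\ge\alpha_1$. For such $F$ and $\alpha$, inequality \eqref{bound} forces $\ch_1^\mu(F)\le0$. By Lemma \ref{C}(1), $F$ is a sub-object of $A$ in $\cC_\mu$. Consequently
\begin{gather*}
\ch_0(A)\le\ch_0(F)\le0,\qquad \ch_1^\mu(F)=0,\\
0\le\rho_{1,\mu}(F)\le\rho_{1,\mu}(A),\qquad 0\le h_\alpha(F)\le M.
\end{gather*}
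As the $h_\alpha$ are monic with bounded coefficients, these relations bound $\ch_0(F),\dots,\ch_3(F)$ in turn, independently of $F$ and $\alpha$. Thus only finitely many Chern characters occur in $\mathcal S$, and the bound in the hypothesis can be chosen to work for all $F\in\mathcal S$ at once.

The proper non-zero sub-objects outside $\mathcal S$ have $f_\alpha<0$ for every $\alpha\ge\alpha_1$. So for all $\alpha\gg0$ the object $A$ is $f_\alpha$-(semi)stable in $\cA^{1,\mu}$. Both $(1,\mu)$ and $(\alpha,\ob)$ are admissible for $f_\alpha$. By Lemma \ref{slide}(2), $A$ lies in $\cA^{\alpha,\ob}$ and is $f_\alpha$-(semi)stable there, which means $\lambda_\alpha$-(semi)stable.
\end{proof}

Membership in the heart is part of this conclusion, so the proposition also supplies the objects of $\cA^\infty$ that we need.

\begin{corollary}\label{heart}
If $S$ is a torsion free sheaf, then $S[1]\in\cA^\infty$. Hence $\cC_\mu\subset\cA^\infty$, and sub-objects in $\cC_\mu$ are eventual sub-objects.
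\end{corollary}

\begin{proof}
The class $\cA^\infty$ is closed under extensions and contains the sheaves of dimension at most 1, so the second sentence follows from the first. Filtering $S$ with $\mu$-stable factors, and then using the triangle $S^{**}/S\to S[1]\to S^{**}[1]$, we may assume that $S$ is $\mu$-stable and reflexive. By Lemma \ref{C}(2) and (3), $S[1]$ then has no proper non-zero sub-object in $\cC_{\mu(S)}$. Proposition \ref{key} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Conditions (1)--(3) give $A\in\cC_\mu$. Let $F$ be a proper non-zero sub-object of $A$ in $\cC_\mu$. Then $f_\alpha(F)\to h(F)$ by \eqref{main}, so by Proposition \ref{key} it suffices to show that $h(F)<0$. By Lemma \ref{C}(3), $A/F$ or $F$ has rank zero. We use Lemma \ref{C}(2) and \eqref{hU}.

If $A/F$ has rank zero, it is a non-zero quotient sheaf of $T$. Either it is 0-dimensional or (2) applies, and in both cases $h(F)=-h(A/F)<0$.

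If $F$ has rank zero and maps to zero in $T$, it is a subsheaf of $E^{**}/E$, and (4) gives $h(F)<0$. If $F$ has rank zero and $F\to T$ is non-zero, then (5) gives $h(F)<0$, because $F$ is an eventual sub-object by Corollary \ref{heart}.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}

Testing against a single sub-object determines the shape of $A$.

\begin{lemma}\label{shape}
If $A$ is asymptotically semistable of non-zero rank, then $A\in\cC_\mu$.
\end{lemma}

\begin{proof}
The objects $A_1:=\cH^{-1}_{\ob}(A)$ and $A_0:=\cH^0_{\ob}(A)$ lie in $\cF_{\alpha,\ob}$ and $\cT_{\alpha,\ob}$, respectively, for all $\alpha\gg0$. The cohomology sheaves of $A$ sit in degrees $-2,-1,0$, and $N:=\cH^{-2}(A)=\cH^{-1}(A_1)$ is torsion free. In $\coh^{\ob}(X)$, the object $N[1]$ is a sub-object of $A_1$ and $T$ is a quotient of $A_0$. So $N[2]$ and $T$ lie in $\cA^\infty$. Objects of $\cA^\infty$ have $\rho_\alpha\ge0$ for large $\alpha$, and hence non-positive rank. Therefore $N=0$ and $T$ is torsion.

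Now $A_1$ is a sheaf in $\cT_{\ob}$, contained in $E$ with torsion free quotient $\cH^{-1}(A_0)$. It thus contains the torsion subsheaf $E_{\rm tor}$ of $E$. As $E_{\rm tor}$ and $A_1/E_{\rm tor}$ lie in $\cT_{\ob}$, this inclusion is a monomorphism in $\coh^{\ob}(X)$. Hence $E_{\rm tor}[1]\in\cA^\infty$.

Take the sequence $0\to E'\to E\to E''\to0$ with $E'\in\cT_\mu$ and $E''\in\cF_\mu$. The sheaves $E'/E_{\rm tor}$ and $E''$ are torsion free, so $E'[1]$ and $E''[1]$ lie in $\cA^\infty$ by Corollary \ref{heart}. The cone of $E'[1]\to A$ is an extension of $T$ by $E''[1]$, so $E'[1]$ is an eventual sub-object. Thus $f_\alpha(E'[1])\le0$ for $\alpha\gg0$, and \eqref{main} gives $\ch_1^\mu(E')\le0$. It follows that $E'\in\cC_\mu\subset\cA^\infty$. Then $E'$ and $E'[1]$ lie in a common heart, so $E'=0$. We conclude that $E\in\cF_\mu$ and $T\in\cT_\mu$. Since $\ch_1^\mu(A)=0$, this means $A\in\cC_\mu$.
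\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Lemma \ref{shape} gives (1), the bound $\dim T\le1$, the $\mu$-semistability of $E$, and $\ch_0(A)<0$. If $F$ is an eventual sub-object of $A$ with $\ch_1^\mu(F)=0$, then \eqref{main} yields
\[
h(F)=\lim_{\alpha\to\infty}f_\alpha(F)\le0 .
\]
This gives (3) by \eqref{hF}, and (5) by \eqref{hU}. By Lemma \ref{C}(2) and Corollary \ref{heart}, we may take for $F$ any non-zero subsheaf $R$ of $E^{**}/E$. So $\hat\mu(R)\le\theta$, and in particular $R$ is not 0-dimensional, which proves (4). We may likewise take the kernel in $\cC_\mu$ of $A\to T\to P$. Then $h(P)=-h(F)\ge0$, which proves (2).
\end{proof}

\subsection{An exact criterion}

The same argument covers the cases of equality left open between the two theorems.

\begin{theorem}
For $A\in\dbx$ of non-zero rank, the following are equivalent:
\begin{enumerate}
\item $A$ is uniformly asymptotically (semi)stable;
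\item $A$ is asymptotically (semi)stable;
\item $A\in\cC_\mu$, and each proper non-zero sub-object $F$ of $A$ in $\cC_\mu$ has
\[
\bigl(h(F),\,\delta^{\ob}_{32}(F,A)\bigr)<(\le)\ (0,0)
\]
in the lexicographic order.
\end{enumerate}
\end{theorem}

\begin{proof}
For $A,F\in\cC_\mu$, formula \eqref{main} reads
\[
\rho_\alpha(A)f_\alpha(F)=\tfrac12|\ch_0(A)|\,h(F)\,\alpha^2+\delta^{\ob}_{32}(F,A),
\]
and $\rho_\alpha(A)>0$ for large $\alpha$. So the inequality in (3) says that $f_\alpha(F)<(\le)\ 0$ for $\alpha\gg0$. Now (1) implies (2) by definition, (2) implies (3) by Lemma \ref{shape} and Corollary \ref{heart}, and (3) implies (1) by Proposition \ref{key}.
\end{proof}

\end{document}
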